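\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\M}{{\cal M}}
\newcommand{\HN}{{\bf H}_N}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The Regge trajectories of the string-inspired theory\\ at all internal levels}\\[5mm]
\begin{minipage}{13cm}
{\small Talalov's $4D$ string-inspired model has a family of Regge trajectories at each internal level $N$. They have been computed for $N\le2$, where one of them has a glueball-like slope. We treat all levels. The largest slope is exactly $\alpha'\sqrt{1+(N-1)/N^2}$. The smallest is bounded below by a power of $N$, so the mass equation is solvable for every positive spin and every coupling. Typical slopes are of order $\alpha'/\sqrt N$ and obey an explicit limit law. For $0\le\alpha<1$, the number of slopes not less than $\alpha\alpha'$ is $\exp[2\pi\sqrt{(1-\alpha)N/3}+o(\sqrt N)]$. The glueball slope is exactly $\alpha'/4$, and $\exp[\pi\sqrt N+o(\sqrt N)]$ trajectories of level $N$ have slopes just above it.}
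\end{minipage}
\end{center}

\subsection*{I. Introduction}

A free string in the critical dimension has parallel Regge trajectories with one slope $\alpha'$ \cite{GGRT}. Exotic hadrons call for other slopes, and this motivated Talalov's four-dimensional theory \cite{Tal1,Tal2}. There the Poincar\'e generators are independent variables, and a constraint ties the mass and the spin to an internal field. In the work \cite{Tal} the bosonic sector was quantized and the constraint was reduced to one determinant equation for each internal level $N$. This equation was solved for $N=1$ and, numerically, for $N=2$. A slope near $0.21\,{\rm GeV}^{-2}$ was found and attributed to glueballs. For general $N$ the existence of masses was announced, without proof, near the degenerate value of the coupling.

The slopes are determined by the squared spin of the light-cone string in four dimensions. The components of this spin have anomalous commutators, so representation theory does not give its spectrum. Nikitin \cite{Nik} met the same operator, restricted to one charge sector, and diagonalized it at low levels. A related cubic operator of the $3D$ string has also been diagonalized at low levels \cite{MT}. The later work \cite{Tal3} concerns a finite-dimensional model with isospin. We have found no earlier estimates or asymptotics of this spectrum that cover all levels.

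Much more is known for strings with exact rotational symmetry. There the total spin is counted through its diagonal component. This component has a logistic distribution \cite{CHS,GSSZ} (see \cite{BD} for rigorous asymptotics), and at values $J\propto N$ its entropy is proportional to $\sqrt{N-J}$ \cite{RS}. The anomaly removes this link between one component and the total spin.

In this work we find the largest slope at every level, bound the smallest one, and count the masses. We also prove that both statistical laws hold for the anomalous operator. Several tools are borrowed. A Virasoro sector of central charge $26-D$ is known to restore the Lorentz algebra \cite{DHJ}; we use it only to obtain an operator inequality. Our trial vector is an Ishibashi state \cite{Ish}. The last count combines coherent states, in the manner of Berezin and Lieb \cite{BL}, with a version of Hurwitz's proof of the isoperimetric inequality.

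\subsection*{II. Basic points of the quantum theory.}

We recall the model \cite{Tal}. Let $[b_k,b_l^+]=\delta_{kl}$ for $k,l=\pm1,\pm2,\dots$, and $n_k=b_k^+b_k$. In the Fock space we have the operators
$$h=\sum_k|k|n_k,\qquad w_2=\sum_k{\rm sgn}(k)n_k,\qquad w_3=iW,$$
\begin{equation}\label{W}
\begin{split}
W=\sum_{k,l>0}\sqrt{\frac{l}{k(k+l)}}\Big[&(k+l)\big(b^+_{-k-l}b_{-l}b_{-k}-b_l^+b_k^+b_{k+l}\big)\\
&+l\big(b^+_{k+l}b_lb_{-k}-b^+_{-l}b_k^+b_{-k-l}\big)\Big].
\end{split}
\end{equation}
They preserve the spaces $\HN=\ker(h-N)$, and we take $N\ge1$. The dimensions $d_N$ have the generating function $Z(q)=\prod_{k>0}(1-q^k)^{-2}$. By Meinardus' theorem \cite{And},
\begin{equation}\label{dN}
d_N\sim{\rm const}\cdot N^{-5/4}\exp\big(2\pi\sqrt{N/3}\big).
\end{equation}
The eigenvalue of $w_2$ will be called the charge; $w_3$ raises it by one. The reflection $b_k\leftrightarrow b_{-k}$ sends $W$ to $-W^+$. Write $w_3=X+iY$ with $X,Y$ Hermitian, so that $[w_2,X]=iY$ and $[w_2,Y]=-iX$. The operator
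$$A=Nw_2^2+X^2+Y^2=Nw_2^2+\tfrac12(w_3^+w_3+w_3w_3^+)$$
on $\HN$ commutes with $w_2$.

The masses $M=\mu/\sqrt{\alpha'}$ of spin $s$ are given by the positive roots of
\begin{equation}\label{det}
\det\big[T(\mu)-s(s+1)N^3\big]=0,\qquad T(\mu)=\mu^4A+2\epsilon g\mu^3X+g^2\mu^2 .
\end{equation}
Here $\epsilon=\pm1$, $g=\sqrt{N/(4\gamma'^3)}$, and $\gamma'>0$ is the dimensionless constant of the model. The degenerate case is $\gamma'\to\infty$.

Let $t_1(\mu)\le\dots\le t_{d_N}(\mu)$ be the eigenvalues of $T(\mu)$. The $j$-th trajectory is the curve $s(s+1)=t_j(\mu)/N^3$. Denote the eigenvalues of $A$ by $N^3\alpha_{N,j}^2$, where $0\le\alpha_{N,1}\le\dots\le\alpha_{N,d_N}$. We have $T=G^+G$, where $G$ is the column with entries $\mu^2\sqrt Nw_2$, $\mu^2Y$, $\mu^2X+\epsilon g\mu$. Removing $\epsilon g\mu$ changes the singular values of $G$ by at most $g\mu$. Hence on the $j$-th trajectory
\begin{equation}\label{strip}
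\Big|\sqrt{s(s+1)}-\alpha_{N,j}\,\mu^2\Big|\le\frac{\mu}{2N\gamma'^{3/2}},
\end{equation}
so $\alpha_{N,j}$ is the asymptotic slope in units of $\alpha'$. Let ${\cal N}_N(\alpha)$ be the number of $j$ with $\alpha_{N,j}\ge\alpha$.

\medskip\noindent{\bf Main result.}
{\it
\begin{enumerate}
\item[(a)] The largest slope is $\alpha_{N,d_N}=\sqrt{1+(N-1)/N^2}$. In particular, no slope in the model exceeds $\sqrt5/2$.
\item[(b)] There is an absolute constant $c>0$ such that $\alpha_{N,1}\ge cN^{-7}$ for all $N$. For even $N$ we have $\alpha_{N,1}\le1/(2N)$.
\item[(c)] For all $N$, $\gamma'>0$ and $s>0$, equation (\ref{det}) has at least $d_N$ positive roots, counted with multiplicity. It has exactly $d_N$ if $N\le8$ or if $s(s+1)N^2(24\gamma'^2)^3>1$. For $\gamma'\ge1/9$ this covers all $N$ and all $s\ge1/2$.
\item[(d)] For every $r\ge0$,
$$\lim_{N\to\infty}\frac{\#\{j:\ \pi\sqrt{N/3}\;\alpha_{N,j}\le r\}}{d_N}=\tanh\frac r2-\frac{r}{2\cosh^2(r/2)}.$$
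\item[(e)] For every $0\le\alpha<1$,
$$\lim_{N\to\infty}N^{-1/2}\log{\cal N}_N(\alpha)=2\pi\sqrt{(1-\alpha)/3}.$$
\end{enumerate}}

The limit in (e) decreases strictly with $\alpha$. So the number of slopes in any interval $[\alpha,\alpha+\delta)$ grows at the same rate. Together with (a), this shows that the limit points of the slopes as $N\to\infty$ form exactly the segment $[0,1]$.

The proofs use a second form of $w_3$. For $k>0$ put
$$a_k=\sqrt k\,b_{-k},\quad a_{-k}=\sqrt k\,b_k^+,\quad\bar a_k=\sqrt k\,b_k,\quad\bar a_{-k}=\sqrt k\,b^+_{-k},$$
and $a_0=\bar a_0=0$. The operators $L_k=\sum_p:\!a_p\bar a_{k-p}\!:$ form the Virasoro algebra with central charge 2, and $L_0=h$. Collecting terms in (\ref{W}), we get
\begin{equation}\label{w3}
w_3=i\sum_{k>0}\frac{L_{-k}a_k-a_{-k}L_k}{k}=\sum_{k+p+q=0}\frac ik:\!a_ka_p\bar a_q\!:\,.
\end{equation}
Below, $\av{\cdot}$ is an expectation value, and $F\lesssim G$ means $F\le{\rm const}\cdot G$ with an absolute constant.

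\subsection*{III. The extreme slopes and the mass spectrum.}

{\bf 1. The largest slope.} For $N=1$ we have $w_3=0$ and $A=1$, so let $N\ge2$. Add 22 real oscillator towers with vacuum $|0'\rangle$ and Virasoro generators $L'_k$. Define $\hat w_3$ by the first sum in (\ref{w3}), with $L_k+L'_k$ in place of $L_k$. This is the cubic part of a light-cone Lorentz generator of the string in $D=26$. The closure of the Lorentz algebra in that dimension \cite{GGRT} is the identity
$$[\hat w_3,\hat w_3^+]=2(L_0+L_0'-1)\,w_2 .$$
At total level $N$, therefore, $J_3=w_2$ and $J_+=\hat w_3/\sqrt{N-1}$ generate a unitary representation of $su(2)$. Since $|J_3|\le N$, its Casimir operator satisfies $J^2\le N(N+1)$.

For $\phi\in\HN$ put $\hat\phi=\phi\otimes|0'\rangle$. Then
$$\hat w_3\hat\phi=w_3\phi\otimes|0'\rangle+i\sum_{k>0}k^{-1}a_k\phi\otimes L'_{-k}|0'\rangle .$$
The terms are orthogonal, and $\|L'_{-k}|0'\rangle\|^2=\frac{11}6(k^3-k)$. This and the reflected formula give
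\begin{equation}\label{comp}
\begin{split}
\|\hat w_3\hat\phi\|^2&=\|w_3\phi\|^2+\tfrac{11}6\sum_{k>0}(k^2-1)\av{n_{-k}},\\
\|\hat w_3^+\hat\phi\|^2&=\|w_3^+\phi\|^2+\tfrac{11}6\sum_{k>0}(k^2-1)\av{n_k}.
\end{split}
\end{equation}
Adding them, we find for a unit vector $\phi$
$$\av A=\av{w_2^2}+(N-1)\av{\hat\phi,J^2\hat\phi}-\tfrac{11}{12}\sum_{k\ne0}(k^2-1)\av{n_k}\le N^3+N^2-N .$$
The vectors $(b^+_{\pm1})^N|0\rangle$ have $J_3=\pm N$ and give equality. This proves (a).

We need two more consequences of (\ref{comp}). The first is $\|w_3\|\le N^{3/2}$, which follows from $J_-J_+\le N(N+1)$. The second is the anomalous commutator, obtained by subtraction:
\begin{equation}\label{anom}
C\equiv[w_3,w_3^+]=-2i[X,Y]=\big(2N-\tfrac16\big)w_2-\tfrac{11}6Q,\qquad Q=\sum_{k>0}k^2(n_k-n_{-k}).
\end{equation}

\medskip\noindent{\bf 2. The smallest slope: lower bound.} On nonzero charges $A\ge N$. It is enough to consider $N\ge2$ and a unit vector $\phi$ of charge zero. Put
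$$\eta^2=\|W\phi\|^2+\|W^+\phi\|^2=2\av A .$$
We shall show that $\eta\gtrsim N^{-11/2}$, which gives $\alpha_{N,1}\gtrsim N^{-7}$. The idea is that the anomaly splits the approximate equation $W\phi=0$ into many separate ones.

{\it Step 1.} By (\ref{anom}), $\|Q\phi\|\lesssim N^{3/2}\eta$. The eigenvalues of $Q$ are integers, so the projection $\psi$ of $\phi$ on $\ker Q$ satisfies
\begin{equation}\label{s1}
\|\phi-\psi\|\lesssim N^{3/2}\eta,\qquad\delta\equiv\|W\psi\|+\|W^+\psi\|\lesssim N^3\eta .
\end{equation}
The first two monomials in (\ref{W}) change $Q$ by $-2kl$, and the last two by $2k(k+l)$. Let $V_j$ be the part of $W$ that changes $Q$ by $j$. The vectors $V_j\psi$ are mutually orthogonal, and so are the $V_j^+\psi$. Each of them therefore has norm at most $\delta$. We use
$$V_{-2}=\sqrt2\,(u-v^+),\qquad\sqrt2\,V_4=b_2^+b_1b_{-1}-b^+_{-1}b_1^+b_{-2},$$
where $u=b^+_{-2}b_{-1}^2$ and $v=b_2^+b_1^2$.

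{\it Step 2.} Expand $\psi=\sum|x,y;x',y'\rangle\otimes c(x,y;x',y')$. Here $x,y,x',y'$ are the values of $n_1,n_2,n_{-1},n_{-2}$, and the coefficients are vectors in the space of the other modes. We have
$$u^+u-v^+v=u^+(u-v^+)+v^+(u^+-v),\qquad uu^+-vv^+=u(u^+-v)+v(u-v^+),$$
and $\|u\|,\|v\|\lesssim N^{3/2}$. The left-hand sides are diagonal with integer eigenvalues. So, up to a part of norm $\lesssim N^{3/2}\delta$, the vector $\psi$ is supported on the solutions of
\begin{equation}\label{match}
\begin{split}
(y+1)x(x-1)&=(y'+1)x'(x'-1),\\ y(x+1)(x+2)&=y'(x'+1)(x'+2).
\end{split}
\end{equation}

If $x=x'$, then $y=y'$. If $2\le x<x'$, then $y+1=\rho(y'+1)$ and $y=\sigma y'$ with $\rho>\sigma>1$, which is impossible. If $x<x'$ and $x\le1$, the first equation forces $x=0$, $x'=1$. Thus the only non-diagonal solutions are $(0,3j;1,j)$ and $(1,j;0,3j)$.

For such a solution with $j\ge1$, the component of $(u^+-v)\psi$ at $|x,y;x'+2,y'-1\rangle$ equals
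$$\sqrt{6j}\,\big[c(x,y;x',y')-c(x+2,y-1;x'+2,y'-1)\big].$$
The second index does not solve (\ref{match}). Hence these solutions also carry total norm $\lesssim N^{3/2}\delta$.

Now write $c(x,y)=c(x,y;x,y)$. The components of $(u-v^+)\psi$ at $|x+2,y;x,y+1\rangle$ and of $\sqrt2V_4\psi$ at $|x,y+1;x,y\rangle$ are
\begin{align*}
e_1(x,y)&=\sqrt{(x+1)(x+2)(y+1)}\,\big[c(x+2,y)-c(x,y+1)\big],\\
e_2(x,y)&=\sqrt{y+1}\,\big[(x+1)c(x+1,y)-x\,c(x-1,y+1)\big].
\end{align*}
Both families have $\ell^2$ norm $\lesssim\delta$. Eliminating $c(x-1,y+1)$ gives
$$\|c(x+1,y)\|\le\|e_2(x,y)\|+\|e_1(x-1,y)\|,$$
where the last term is absent for $x=0$. Also $\|c(0,y+1)\|\le\|c(2,y)\|+\|e_1(0,y)\|$. So the diagonal coefficients other than $c(0,0)$ have total norm $\lesssim\delta$.

Let $\chi$ be the part of $\psi$ with $n_2=n_{-2}=0$ and $n_1+n_{-1}\le1$. We have proved that
\begin{equation}\label{s2}
\|\psi-\chi\|\lesssim N^{3/2}\delta,\qquad\mbox{and hence}\qquad\|W\chi\|+\|W^+\chi\|\lesssim N^3\delta .
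\end{equation}

{\it Step 3.} Note that $Q\chi=0$. For $m\ge1$, the part of $V_{-4m}\chi$ with $n_2\ge1$ is a multiple of $b_2^+b_m^+b_{m+2}\chi$. By (\ref{W}) the coefficient has modulus at least $(m+2)/2$. These vectors are orthogonal for different $m$. Adding the reflected estimate for $W^+$, we get
$$\|W\chi\|^2+\|W^+\chi\|^2\ge\tfrac14\sum_{|k|\ge3}k^2\av{\chi,n_k\chi}\ge\tfrac34(N-1)\|\chi\|^2 .$$
So $\|\chi\|\lesssim N^{5/2}\delta$. With (\ref{s1}) and (\ref{s2}) this gives $1=\|\phi\|\lesssim N^{11/2}\eta$, as required.

\medskip\noindent{\bf 3. The smallest slope: upper bound.} Consider the formal vector
$$\Omega=\exp\Big(\sum_{k>0}b_k^+b^+_{-k}\Big)|0\rangle,\qquad b_k\Omega=b^+_{-k}\Omega\quad(k\ne0).$$
Its component $\Omega_m$ of level $2m$ has charge zero and squared norm $p(m)$, the number of partitions of $m$. On $\Omega$ the first two monomials in (\ref{W}) cancel. The last two cancel except for a contraction at $k=l$. Therefore
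$$W\Omega_m=\sum_{k=1}^m\sqrt{k/2}\;b^+_{2k}\Omega_{m-k}.$$
The terms are orthogonal, since their levels in the negative modes differ. Moreover $\|b^+_{2k}\Omega_{m-k}\|^2=\sum_{l\ {\rm odd}}p(m-kl)$, the sum running over $l\ge1$. Euler's identity $\sum_{k,l\ge1}k\,p(m-kl)=m\,p(m)$ then gives $\|W\Omega_m\|^2\le\frac m2p(m)$. By reflection the same holds for $W^+$. Thus $A$ has an eigenvalue at most $N/4$ for $N=2m$, which completes the proof of (b).

\medskip\noindent{\bf 4. The masses.} Put $t_*=s(s+1)N^3$. By Rellich's theorem \cite{Kato}, the eigenvalues and unit eigenvectors of $T(\mu)$ can be arranged into analytic branches for real $\mu$. Each branch $t(\mu)$ vanishes at $\mu=0$. It tends to infinity with $\mu$, because $A>0$ by (b). So each branch gives a positive root of (\ref{det}). There are exactly $d_N$ roots if $t'>0$ at every $\mu>0$ with $t(\mu)=t_*$.

Suppose that $t'\le0$ at such a point. Let $\phi$ be the eigenvector, $a=\av A$ and $x=\epsilon\av X$. Then
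\begin{equation}\label{der}
0\ge\mu t'=4a\mu^4+6gx\mu^3+2g^2\mu^2=3t_*+a\mu^4-g^2\mu^2 .
\end{equation}
The first expression and the inequality between the arithmetic and geometric means give $x^2\ge8a/9$. Since $X=i[w_2,Y]$,
$$|x|\le2\|w_2\phi\|\,\|Y\phi\|\le\frac{a-\|X\phi\|^2}{\sqrt N}\le\frac{a-x^2}{\sqrt N}\le\frac a{9\sqrt N}.$$
Hence $a\ge72N$. By (a), this requires $N^2+N-1\ge72$, that is, $N\ge9$. The second expression in (\ref{der}) gives
$$t_*\le\frac{g^4}{12a}\le\frac{g^4}{864N}=\frac{N}{(24\gamma'^2)^3}.$$
This proves the criterion in (c). The last assertion of (c) follows from $\frac34\cdot81\cdot(24/81)^3>1$.

\subsection*{IV. The distribution of the slopes.}

{\bf 1. Typical slopes.} Put $\tau=d_N^{-1}\Tr_{\HN}$, $\|F\|_p=\tau(|F|^p)^{1/p}$ and $\vartheta=\pi/\sqrt{3N}$. We begin with the diagonal operators; the first assertion below is the known logistic law.

{\it For each fixed $k\ge1$, as $N\to\infty$,}
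\begin{equation}\label{mom}
\tau\big((\vartheta w_2)^{2k}\big)\to\int_{-\infty}^\infty\frac{r^{2k}\,dr}{4\cosh^2(r/2)},\qquad\|Q\|_{2k}=O(N^{5/4}).
\end{equation}

Let $D=\sum_{m>0}\sigma_m(n_m-n_{-m})$, with $\sigma_m=1$ or $\sigma_m=m^2$. Expanding the logarithm of the product over modes gives
$$\sum_Nq^N\Tr_{\HN}e^{uD}=Z(q)\exp\sum_{j\ge1}\frac{\kappa_{2j}(q)u^{2j}}{(2j)!},\qquad\kappa_{2j}(q)=2\sum_{m,l\ge1}\sigma_m^{2j}l^{2j-1}q^{ml}.$$
Let $\sum_nc_nq^n$ be the $2k$-th moment formed from these cumulants. The $c_n$ are nonnegative and polynomially bounded, and $\tau(D^{2k})=\sum_{n\le N}c_nd_{N-n}/d_N$.

By (\ref{dN}), $d_{N-n}/d_N=(1+o(1))e^{-\vartheta n}$ uniformly for $n\le N^{2/3}$. For larger $n$ both sides are smaller than any power of $1/N$, since $d_N$ is monotone. Thus
$$\tau(D^{2k})=(1+o(1))\sum_nc_ne^{-\vartheta n}+o(1).$$
For $\sigma_m=1$, dominated convergence in $m$ gives $\vartheta^{2j}\kappa_{2j}(e^{-\vartheta})\to2(2j-1)!\,\zeta(2j)$. These are the cumulants of the density in (\ref{mom}), whose moment generating function is $\pi u/\sin\pi u$. For $\sigma_m=m^2$, summing first over $m$ gives $\kappa_{2j}(e^{-\vartheta})=O(\vartheta^{-4j-1})=O(\vartheta^{-5j})$. This proves (\ref{mom}).

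Next we bound $X$. Formulae (\ref{anom}) and (\ref{mom}) give $\|C\|_{2k}=O(N^{3/2})$. The identity $\tau([Y,X^{2k-1}w_2])=0$ reads
$$\tau(X^{2k})=\frac12\sum_{j=0}^{2k-2}\tau\big(X^jCX^{2k-2-j}w_2\big).$$
By H\"older's inequality, $\|X\|_{2k}^2\le k\|C\|_{2k}\|w_2\|_{2k}=O(N^2)$. The operator $Y$ is unitarily equivalent to $X$. So the operators
$$S_1=X/N,\qquad S_2=Y/N,\qquad S_3=w_2/\sqrt N$$
are bounded uniformly in $N$ in each norm $\|\cdot\|_p$, $p<\infty$. In each of these norms,
\begin{equation}\label{so3}
\sqrt N\,[S_a,S_b]=i\varepsilon_{abc}S_c+O(N^{-1/4}).
\end{equation}

Take any subsequence along which the normalized traces of all words in $S_1,S_2,S_3$ converge. By (\ref{so3}) the limits do not depend on the order of the letters. They define a linear functional $\ell$ on polynomials in commuting variables $s_1,s_2,s_3$. For each word $F$ we have $\sqrt N\tau([S_a,F])=0$. By (\ref{so3}), this says in the limit that $\ell$ is invariant under infinitesimal rotations. Hence it is invariant under $SO(3)$, and averaging $s_3^{2k}$ over rotations gives
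$$\ell\big((s_1^2+s_2^2+s_3^2)^k\big)=(2k+1)\,\ell(s_3^{2k}).$$

The right-hand side is fixed by (\ref{mom}), so it does not depend on the subsequence. Since $\sum_aS_a^2=A/N^2$, integration by parts gives
$$\frac1{d_N}\sum_j\Big(\pi\sqrt{N/3}\;\alpha_{N,j}\Big)^{2k}\to\int_0^\infty r^{2k}\,\frac{r\sinh(r/2)}{2\cosh^3(r/2)}\,dr .$$
The limiting density has an exponential tail, so its symmetrization is determined by its moments. Its distribution function is the one in (d), which is now proved.

\medskip\noindent{\bf 2. Slopes of order one.} The lower bound in (e) is immediate. Put $m=\lceil\alpha N\rceil$. At least half of the occupation basis vectors of level $N-m$ have nonnegative charge. Multiply them by $(b_1^+)^m$ and use $A\ge Nw_2^2$. This gives ${\cal N}_N(\alpha)\ge d_{N-m}/2$.

The argument of the previous part does not give the upper bound, because the anomaly $Q$ can be as large as $N^2$. We replace rotations by a change of the parameter on the string. Let $\M$ denote the mean over $\xi\in[0,2\pi]$. For an integer $K$, call the modes with $|k|\le K$ low and the others high. For a real function $\beta$ put
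$$f_>(\xi)=\sum_{|k|>K}a_ke^{-ik\xi},\qquad h[\beta]=\M\big[\beta:\!f_>^+f_>\!:\big].$$
This operator acts in the Fock space of the high modes, and $h[1]$ is their level.

{\it Let $x=x_1+ix_2$ be a trigonometric polynomial of degree at most $K$ with zero mean, and let $\theta$ be real. There is a unique $\lambda$ such that $\beta=\lambda-x_1\sin\theta$ is positive and $\M[1/\beta]=1$. For this $\lambda$,
\begin{equation}\label{iso}
\M\big[\beta|x'|^2\big]-\cos\theta\;\M\big[{\rm Im}\,\bar xx'\big]\ge\lambda-1 .
\end{equation}
Moreover $h[\beta]\ge0$, and $h[\beta]$ has at most $\sum_{n\le E}d_n$ eigenvalues in $[0,E]$.}

As $\lambda$ increases from $\max(x_1\sin\theta)$, the mean $\M[1/\beta]$ decreases from $\infty$ to $0$. This fixes $\lambda$. Introduce the parameter $t$ by $dt=d\xi/\beta$; it also has period $2\pi$. Denote the mean over $t$ by $\M_t$ and the derivative in $t$ by a dot. For any periodic $y$,
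\begin{equation}\label{rep}
\M\big[\beta|y'|^2\big]=\M_t\big[|\dot y|^2\big],\qquad\M\big[{\rm Im}\,\bar yy'\big]=\M_t\big[{\rm Im}\,\bar y\dot y\big].
\end{equation}
Also $\M_t[\beta]=1$ and $\M_t[\beta^2]=\M[\beta]=\lambda$. With $\tilde x=x_1-\M_t[x_1]$ this means $\lambda-1=\sin^2\theta\,\M_t[\tilde x^2]$. The difference of the two sides of (\ref{iso}) is therefore
$$\M_t\big[\dot x_1^2-\tilde x^2\big]+\M_t\big[(\dot x_2-\tilde x\cos\theta)^2\big],$$
and it is nonnegative by Wirtinger's inequality.

Since $\beta$ has degree at most $K$, the operator $h[\beta]$ contains no terms $bb$ or $b^+b^+$. It is the second quantization of two one-particle operators, one for each sign of $k$. Up to complex conjugation, each is given by the form $\M[\beta|y'|^2]$ on the functions $y=\sum_{k>K}y_ke^{ik\xi}$, with squared norm $\sum k|y_k|^2=\M[{\rm Im}\,\bar yy']$.

Let $\hat y_l$ be the Fourier coefficients of $y$ in the parameter $t$. By (\ref{rep}), the form equals $\sum l^2|\hat y_l|^2$ and the squared norm equals $\sum l|\hat y_l|^2$. If $\hat y_1=\dots=\hat y_{j-1}=0$, their ratio is at least $j$. By the min-max principle, the $j$-th one-particle eigenvalue is at least $j$. Comparison with the spectrum of $h$ finishes the proof of the statement.

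We now count the large eigenvalues of a single spin component,
$$H=\cos\theta\,\frac{w_2}N+\sin\theta\,\frac X{N^{3/2}}\quad\mbox{on }\HN .$$

{\it Let $0<\omega<1$ and $0<\delta<1/2$. There is an integer $R$ such that, for large $N$ and all $\theta$, the number of eigenvalues of $H$ in $[\omega,\infty)$ is at most}
\begin{equation}\label{count}
\frac{4R}\delta\,N^{4R^2}\sum_{n\le(1-\omega+2\delta)N}d_n .
\end{equation}

{\it Step 1: separation of the modes.} Fix $R$ and a unit vector $\phi\in\HN$. For some $K\in\{R,2R,\dots,R^2\}$, the modes with $K<|k|\le K+R$ carry expected level at most $N/R$. Define $H_K$ by keeping only the low modes in $w_2$, and only those terms of the last sum in (\ref{w3}) in which $k$ is low and $p,q$ are both low or both high. We claim that
\begin{equation}\label{trunc}
|\av H-\av{H_K}|\lesssim R^{-1/2}.
\end{equation}

The omitted part of $w_2$ is at most $N/R$. Up to conjugation, each monomial in (\ref{w3}) has the form $B_m^+B_jB_l$. Here $m=j+l$, the numbers $j,l,m$ are $|k|,|p|,|q|$ in some order, and $B_j$ stands for $a_j$ or $\bar a_j$. Summing over indices and both choices, $\sum\|B_m\phi\|^2=N$ and $\sum\|B_jB_l\phi\|^2\le N^2$. By the Cauchy--Schwarz inequality, any set of terms contributes
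$$\lesssim N\Big(\sum k^{-2}\|B_m\phi\|^2\Big)^{1/2},$$
the sum being taken over that set.

For omitted terms with $|k|>R$, the sum of $k^{-2}$ at fixed $m$ is $\lesssim1/R$. Indeed, each value $|k|<m$ occurs a bounded number of times, and $|k|=m$ occurs $O(m)$ times. For omitted terms with $|k|\le R$, exactly one of $p,q$ is high. Then $K<m\le K+R$, and the sum of $k^{-2}$ at fixed $m$ is bounded. Both sets contribute $\lesssim N^{3/2}R^{-1/2}$, which proves (\ref{trunc}).

{\it Step 2: coherent states.} Let $|z\rangle$, $z\in{\mathbb C}^{2K}$, be the normalized coherent states of the low modes, with $\int|z\rangle\langle z|\,d\nu=1$. Put $\phi_z=\langle z|\phi\rangle$; this is a vector in the space of the high modes. Let $x=x_z(\xi)$ be obtained from
$$N^{-1/2}\sum_{0<|k|\le K}\frac ik\,a_ke^{-ik\xi}$$
by the substitution $b_k\to z_k$, $b_k^+\to\bar z_k$. Let $\lambda_z,\beta_z$ be the quantities associated with $x_z$ in (\ref{iso}).

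No monomial in (\ref{W}) contains both $b_k$ and $b_k^+$, and the ordering constants in $w_2$ cancel. So $H_K$ is also anti-normally ordered in the low modes, and
\begin{equation}\label{coh}
\begin{split}
\av{H_K}=\int\Big\{&\M\big[\cos\theta\;{\rm Im}\,\bar xx'+x_1|x'|^2\sin\theta\big]\,\|\phi_z\|^2\\
&+N^{-1}\av{\phi_z,h[x_1\sin\theta]\phi_z}\Big\}\,d\nu .
\end{split}
\end{equation}
Since $h\phi=N\phi$, we have
$$N^{-1}h[1]\phi_z=\big(1-\M[|x'|^2]\big)\phi_z+\rho_z,\qquad\rho_z=\frac1N\sum_{0<|k|\le K}|k|\,\langle z|\big(|z_k|^2-n_k\big)|\phi\rangle .$$
For one mode, $\int\|\langle z|(|z_k|^2-n_k)|\phi\rangle\|^2d\nu=\av{n_k}+2$. Thus $\int\|\rho_z\|^2d\nu=O(1/N)$ at fixed $R$.

From $\M[\beta]=\lambda$ and $\min\beta\le1$ we get $0<\lambda_z\le1+\max|x|\le1+2\M[|x'|^2]^{1/2}$. Hence $\int\lambda_z^2\|\phi_z\|^2d\nu=O(1)$. Substitute $x_1\sin\theta=\lambda_z-\beta_z$ in (\ref{coh}) and apply (\ref{iso}). The result is
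\begin{equation}\label{en}
\av{H_K}\le1-\frac1N\int\av{\phi_z,h[\beta_z]\phi_z}\,d\nu+O(N^{-1/2}).
\end{equation}

{\it Step 3: counting.} Choose $R$ so that the error in (\ref{trunc}) is at most $\delta/2$. If $\av H\ge\omega$ and $N$ is large, the integral in (\ref{en}) is at most $(1-\omega+\delta)N$. Let $\Pi_z$ be the spectral projection of $h[\beta_z]$ for the segment $[0,(1-\omega+2\delta)N]$. Markov's inequality gives $\int\|\Pi_z\phi_z\|^2d\nu\ge\delta/2$. The region $|z|>N$ contributes at most $(N+2K)/N^2$. Therefore
$$\av{\phi,\Gamma_K\phi}\ge\frac\delta4,\qquad\Gamma_K=\int_{|z|\le N}|z\rangle\langle z|\otimes\Pi_z\,d\nu .$$
The operators $\Gamma_K\ge0$ do not depend on $\phi$, and
$$\Tr\Gamma_K\le N^{4K}\sum_{n\le(1-\omega+2\delta)N}d_n$$
by the bound on the eigenvalues of $h[\beta]$. Each eigenvector of $H$ with eigenvalue at least $\omega$ has expectation at least $\delta/4$ in the sum of the $R$ operators $\Gamma_K$. Summing over an orthonormal set of such eigenvectors proves (\ref{count}).

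It remains to pass from components to the total spin. For a unit vector $e\in{\mathbb R}^3$ put
$$H_e=e_1\frac X{N^{3/2}}+e_2\frac Y{N^{3/2}}+e_3\frac{w_2}N .$$
Conjugation by $\exp(i\varphi w_2)$ brings $H_e$ to the form $H$, so (\ref{count}) applies to $\pm H_e$. The three operators in $H_e$ have norms at most 1. Their commutators have norms $O(1/N)$, by (\ref{anom}) and $\|Q\|\le N^2$. Thus, for fixed $k$ and the normalized measure $de$ on the sphere,
$$(A/N^3)^k=(2k+1)\int H_e^{2k}\,de+O(1/N)$$
in operator norm.

Let $0<\omega<\alpha<1$, and choose $k$ with $(2k+1)\omega^{2k}\le\alpha^{2k}/2$. Take the trace over the spectral subspace $A\ge\alpha^2N^3$. Denoting the number (\ref{count}) by $U$ and using $\|H_e\|\le2$, we obtain
$$\big(\alpha^{2k}-O(1/N)\big)\,{\cal N}_N(\alpha)\le(2k+1)\big(\omega^{2k}{\cal N}_N(\alpha)+2\cdot4^kU\big).$$
Hence ${\cal N}_N(\alpha)=O(U)$. Apply (\ref{dN}), and then let $\delta\to0$ and $\omega\to\alpha$. This proves (e) for $\alpha>0$. For $\alpha=0$, (e) is contained in (\ref{dN}).

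\subsection*{V. Examples.}

{\bf 1.} $N=2$. There is one state of each charge from $-2$ to $2$. The successive matrix elements of $W$ are $2$, $-1/\sqrt2$, $1/\sqrt2$, $-2$. So $A$ equals $10$, $17/4$, $1/2$ on the charges $\pm2$, $\pm1$, $0$. The slopes are
$$\frac{\sqrt5}2,\qquad\frac{\sqrt{34}}8,\qquad\frac14 ,$$
in place of the numerical values $1.1$, $0.72$, $0.24$ of \cite{Tal}. The first attains the bound (a), and the last attains the upper bound in (b). The glueball trajectory thus corresponds asymptotically to $\Omega_1=b_1^+b^+_{-1}|0\rangle$. For $\alpha'=0.9\,{\rm GeV}^{-2}$ its slope is $0.225\,{\rm GeV}^{-2}$.

{\bf 2.} $N=3$. Here $d_3=10$. For charge 1 take the normalized vectors proportional to $b_3^+|0\rangle$ and $(b_1^+)^2b^+_{-1}|0\rangle$. For charge 0, the sector studied in \cite{Nik}, take $b_2^+b^+_{-1}|0\rangle$ and $b_1^+b^+_{-2}|0\rangle$. The corresponding blocks of $A$ are
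$$\begin{pmatrix}67/6&-9/\sqrt6\\-9/\sqrt6&6\end{pmatrix},\qquad\begin{pmatrix}47/12&8/3\\8/3&47/12\end{pmatrix}.$$
The whole level is listed in the table. Its smallest slope is already below the glueball value.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
charge & eigenvalues of $A$ & slopes (in units of $\alpha'$)\\ \hline
$\pm3$ & $33$ & $1.106$\\ \hline
$\pm2$ & $101/4$ & $0.967$\\ \hline
$\pm1$ & $(103\pm\sqrt{2905})/12$ & $0.696$,\ \ $0.389$\\ \hline
$0$ & $79/12$,\ \ $5/4$ & $0.494$,\ \ $0.215$\\ \hline
\end{tabular}
\end{center}

{\bf 3.} Large $N$. By (e), for every $\delta>0$ the interval $[\frac14,\frac14+\delta)$ contains $\exp[\pi\sqrt N+o(\sqrt N)]$ slopes of level $N$. They form a vanishing fraction of the level: by (d), almost all slopes are of order $N^{-1/2}$. Both couplings used in \cite{Tal}, $\gamma'=0.44$ and $\gamma'=15$, exceed $1/9$. For them, every level has exactly $d_N$ masses of each spin $s\ge1/2$.

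\subsection*{VI. Concluding remarks.}

The glueball slope is the smallest one at the first level where different slopes appear. It is not isolated in the full spectrum, since every value in $[0,1]$ is a limit of slopes. An identification of glueballs by their slope therefore needs an additional rule that selects the low levels.

The anomaly is visible at both ends of the spectrum. It allows slopes above $\alpha'$, and it excludes flat trajectories. It does not change the two statistical laws, which have the form known for rotationally invariant strings.

Some questions remain. We do not know the true order of the smallest slope, and we do not claim that the exponent 7 is optimal. When $\gamma'<1/9$, $N\ge9$ and the spin is below the threshold in (c), we have only the lower bound $d_N$ for the number of masses. Finally, all our results concern the bosonic sector quantized in \cite{Tal}. The internal currents $j_a$ of the general theory \cite{Tal2} are not included.

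\end{document}
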